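# Schemes in Smooth Families of Algebraic Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The set of points over which the fiber of a smooth proper algebraic space is a scheme is studied. It is shown that in general this set is neither open nor constructible. Over a dense open part of the base it can be the torsion locus of any given section of an elliptic curve, of $\mathbb G_m$, or of $\mathbb G_a$. In particular there is a smooth proper algebraic space over $\mathbb Q$ which is not a scheme although almost all of its reductions are schemes. The same is shown for the property of a smooth complete variety to embed into a toric variety.

## Introduction

Let $X$ be a proper algebraic space over a scheme $S$. We call the set of $s\in S$ such that the geometric fiber $X_{\bar s}$ is a scheme the *scheme locus* of $X$. Most properties of fibers define constructible subsets of the base ([EGA, IV, §9]). In this paper we answer the question whether the scheme locus is open, or at least constructible, if $X$ is smooth over $S$. The main result is the following (Theorem 6.1).

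**Theorem 1.** *Let $S$ be an integral noetherian scheme whose function field has characteristic $0$. Let $G$ be the smooth locus of a Weierstrass cubic over $S$, and let $t\in G(S)$ be a section of infinite order. After replacing $S$ by a dense open subscheme, there exists a smooth proper algebraic space $X$ over $S$ with rational geometric fibers whose scheme locus is*
$$\{\,s\in S \;;\; t(s)\text{ has finite order}\,\}.$$

Two special cases are the following (Corollary 6.2).

**Theorem 2.**

1. *There is a smooth proper algebraic space over a dense open subscheme of $\mathbb G_{m,\mathbb C}$ whose fiber in $s$ is a scheme if and only if $s$ is a root of unity.*
2. *For some $n\geq1$ there is a smooth proper algebraic space over $\mathbb Z[1/n]$ all of whose closed fibers are schemes and whose geometric generic fiber is not a scheme.*

For *singular* fibers this behavior is classical. Blow up ten points of a smooth plane cubic and contract the cubic. The result is a scheme if the points are torsion, and it is not a scheme if they are independent ([Ar], [Hs, V, 5.7.3]). In that example projectivity itself jumps, because the singularity is not rational. In smooth proper families over $\mathbb C$ projectivity is an open condition, by work of Kollár [Ko] and Villalobos-Paz [Vi]. Moreover, Hironaka's smooth algebraic space ([Hs, Appendix B]) fails to be a scheme because of a numerical relation between curves, and such a relation spreads out over an open subset of the base. We know of no earlier result on openness or constructibility of the scheme locus in the smooth case.

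As in Hironaka's example, $X$ is the quotient of a scheme by an involution. It is the Hilbert square of a smooth proper $S$-scheme $Y$, and the torsion locus is also the set of $s$ such that any two points of $Y_{\bar s}$ have a common affine neighborhood. By Włodarczyk [Wl] this property means that $Y_{\bar s}$ admits a closed embedding into a toric variety.

The proof has two parts. In Sections 1 to 3 we construct complete varieties that contain a given projective variety $W$, and whose Hilbert square detects whether a rational half-space contains certain effective classes on $W$. In Sections 4 and 5 we construct surfaces with a real divisor class $\delta$ that is nef precisely outside the torsion locus. This part adapts Lesieutre's example [Le] of a real class whose nefness is not an open condition. The class $\delta$ is irrational. In Section 6 we encode it by rational data using the ample cone of an abelian variety, a device that goes back to Cutkosky [Cu].

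The relative dimension of our examples is large. We do not know whether the scheme locus is constructible for families of threefolds.

**Notation**

*Fibers.* For $s\in S$ we denote by $\bar s$ the spectrum of an algebraic closure of the residue field $\kappa(s)$. A variety is a geometrically integral separated scheme of finite type over a field.

*Line bundles.* Classes in $\operatorname{Pic}(-)_{\mathbb Q}$ are written additively, and pullbacks along evident morphisms are omitted. The external sum of classes on two factors of a product is denoted by $\boxtimes$. Given line bundles $A_1,\dots,A_\rho$ and $c\in\mathbb Q^\rho$, we set
$$A(c):=\sum c_iA_i,\qquad |c|:=\sum c_i .$$
Thus $|c|$ may be negative. Standard facts on quotients and on ampleness are recalled in the appendix.

## 1. Hilbert squares

Let $S$ be a noetherian scheme on which $2$ is invertible, and let $Y$ be a smooth separated $S$-scheme of finite type. Exchanging the factors defines an involution on the blow-up of $Y\times_SY$ along the diagonal. We denote the quotient by $H(Y)$.

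By (A.1), $H(Y)$ is a smooth algebraic space over $S$, and its formation commutes with base change. It is proper if $Y$ is proper. If a geometric fiber of $Y$ is rational, then so is the corresponding fiber of $H(Y)$ ([Ma]).

**Lemma 1.1.** *Let $Y$ be a smooth variety over a field of characteristic $\neq 2$. Suppose that there are pairwise disjoint closed subsets $F_1,F_2,F_3$ such that each $Y\setminus F_i$ is quasi-projective. Then $H(Y)$ is a scheme, and any two points of $Y$ have a common affine neighborhood.*

*Proof.* Any two points avoid one of the $F_i$. This gives the second assertion. It also shows that the open subspaces $H(Y\setminus F_i)$ cover $H(Y)$. These are quotients of quasi-projective schemes by a finite group, hence schemes. ∎

**Lemma 1.2.** *Let $Y$ be a smooth complete variety over an algebraically closed field of characteristic $\neq2$ such that $H(Y)$ is a scheme. Let $x\neq y$ be closed points. Then there are numerically equivalent effective divisors $B$ and $B'$ on $Y$ such that $x\notin B$, $y\notin B'$, and $Y\setminus B$ is affine.*

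*Proof.* Choose an affine open neighborhood of the point $\{x,y\}$ of $H(Y)$ which avoids the image of the exceptional divisor. Its preimage is a symmetric affine open subscheme $U\subseteq Y\times Y$ containing $(x,y)$ and $(y,x)$. The complement of $U$ is the support of an effective divisor ([EGA, IV, 21.12.7]).

Let $B$ and $B'$ be the restrictions of this divisor to $Y\times\{y\}$ and to $Y\times\{x\}$. They are algebraically equivalent because $Y$ is connected. The complement of $B$ is a closed subscheme of $U$, hence affine. ∎

## 2. Complete varieties containing a given variety

Let $K$ be a field of characteristic $0$. Let $W$ be a smooth projective variety of positive dimension over $K$, and let $A_1,\dots,A_\rho$ be very ample line bundles on $W$.

Choose $N\geq 3$ and embeddings $W\to\mathbb P^N$, defined by the $A_i$, whose images avoid a fixed line. We obtain an embedding of $W$ into $\Pi:=(\mathbb P^N)^\rho$. Let $l\subset\Pi$ be the diagonally embedded line, and let $V:=W\sqcup l$. We write $A_i$ also for the pullback of $\mathcal O(1)$ from the $i$-th factor of $\Pi$. Each $A_i$ is ample on $V$ and has degree $1$ on $l$.

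**Lemma 2.1.** *There is a torsor $P\to\Pi$ under a vector bundle, a section over $V$ (by which we consider $V$ as a subscheme of $P$), and a projective morphism $\varphi\colon P\to P_0$ to an affine variety with $\varphi_*\mathcal O_P=\mathcal O_{P_0}$, such that the following assertions hold.*

1. *The morphism $\varphi$ contracts $W$ and $l$ to two distinct points and is an isomorphism over their complement.*
2. *The conormal bundle of $V$ in $P$ is a quotient of a direct sum of copies of the $A_i|_V$.*
3. *One has $N_{l/P}\cong\mathcal O(-1)^a\oplus\mathcal O(-2)^b$ with $a\geq2$ and $b\geq 0$.*

*Proof.* Write $V$ as the zero scheme of a section $g$ of a direct sum $\mathcal B$ of very ample line bundles on $\Pi$. Set $H_i:=H^0(\Pi,\mathcal B\otimes A_i)$. The evaluation maps
$$\mathrm{ev}_i\colon H_i\otimes A_i^{-1}\longrightarrow\mathcal B$$
are surjective. In the total space of $\bigoplus_iH_i\otimes A_i^{-1}$ define
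$$P:=\{\,(x,v_1,\dots,v_\rho)\;;\;\mathrm{ev}_i(v_i)=g(x)\text{ for all }i\,\}.$$
This is a torsor under $\mathcal K:=\bigoplus_i\ker(\mathrm{ev}_i)$. Its scheme-theoretic intersection with the zero section is $V$. Hence the ideal of $V$ in $P$ is generated by the coordinates of the $v_i$, which shows (2).

The inclusions $A_i^{-1}\subset\mathcal O^{N+1}$ embed $P$ as a closed subscheme of the product of $\Pi$ with an affine space. Let $\varphi$ be the Stein factorization of the second projection.

Let $C\subset P$ be a complete integral curve. As $P\to\Pi$ is affine, some $A_j$ has positive degree on $C$. Then $v_j$ vanishes on $C$, and hence so does $g$. Thus $C$ lies over $V$. Therefore every $A_i$ has positive degree on $C$, every $v_i$ vanishes on $C$, and $C\subseteq V$. As $P_0$ is affine and the fibers of $\varphi$ are connected, (1) follows.

By (2), all summands of $N_{l/P}$ have degree $\leq-1$. There is an exact sequence
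$$0\to\mathcal K|_l\to N_{l/P}\to N_{l/\Pi}\to0,$$
and $N_{l/\Pi}$ is globally generated. The groups $H^0(l,\mathcal K|_l(1))$ and $H^1(l,\mathcal K|_l(1))$ are the kernel and the cokernel of the restriction map
$$\bigoplus_iH_i\longrightarrow\bigoplus_iH^0\bigl(l,(\mathcal B\otimes A_i)|_l\bigr).$$
This map is surjective. Its kernel has dimension $\geq2$, because two independent linear forms vanish on the fixed line. Hence $H^1(N_{l/P}(1))=0$ and $h^0(N_{l/P}(1))\geq2$. This shows (3). ∎

Let $p:=\varphi(l)$. We now replace $l$ by a curve on which the $A_i$ have negative degree. The local model is the usual flip obtained from an action of $\mathbb G_m$ (see [Th]).

**Lemma 2.2.** *There is an open neighborhood $U$ of $p$ not containing $\varphi(W)$, and a projective morphism $U^+\to U$ from a smooth variety which is an isomorphism over $U\setminus\{p\}$, such that the fiber $F$ over $p$ has the following properties.*

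1. *The bundles $A_i\otimes A_1^{-1}$ are trivial on $U\setminus\{p\}$.*
2. *For some $m>0$ the bundle $A_1^{-m}$ extends from $U\setminus\{p\}$ to a line bundle on $U^+$ that is ample on $F$.*
3. *There is a curve $l'\cong\mathbb P^1$ in $F$ along which $F$ has codimension $2$ in $U^+$. Every extension of $A_1$ to $U^+$ has degree $-1$ on $l'$.*

*Proof.* Let $\mathcal I$ be the ideal of $l$ in $P$, and let $\mathcal L$ be a line bundle on $P$ of degree $j$ on $l$. All summands of $(\mathcal I^k/\mathcal I^{k+1})\otimes\mathcal L$ have degree $\geq k+j$. By the theorem on formal functions,
$$R^1\varphi_*(\mathcal I^n\otimes\mathcal L)_p=0\qquad\text{if } n+j\geq-1. \tag{2.1}$$
In particular a trivialization of $(A_i\otimes A_1^{-1})|_l$ extends over a neighborhood of $p$. This gives (1).

Again by (2.1), over an affine neighborhood $U$ of $p$ there are

- sections $x_0,x_1$ of $A_1$ which restrict to a basis of $H^0(l,\mathcal O(1))$, and
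- sections $y_1,\dots,y_a$ of $\mathcal I\otimes A_1^{-1}$ and $z_1,\dots,z_b$ of $\mathcal I\otimes A_1^{-2}$ which induce an isomorphism $\mathcal O(1)^a\oplus\mathcal O(2)^b\cong\mathcal I/\mathcal I^2$.

Let $\mathbb G_m$ act on $\mathbb A^{2+a+b}$ with weights $1$, $-1$, $-2$ on the coordinates $x$, $y$, $z$. Let $T_0$ be the spectrum of the ring of invariants, with vertex $0$, and set
$$T:=\{x\neq0\}/\mathbb G_m,\qquad T':=\{(y,z)\neq0\}/\mathbb G_m .$$
Both are projective over $T_0$ and isomorphic to it over $T_0\setminus\{0\}$. The variety $T$ is the total space of $\mathcal O(-1)^a\oplus\mathcal O(-2)^b$ over $\mathbb P^1$.

After shrinking $U$, our sections define a morphism $\theta\colon\varphi^{-1}(U)\to T$ with $\theta^*\mathcal O(1)=A_1$. It identifies the formal completion along $l$ with the formal completion along the zero section. By the theorem on formal functions, the induced morphism $U\to T_0$ is étale at $p$. Shrinking $U$ again, we may assume that it is étale and that $p$ is the only preimage of $0$.

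The fiber of $T'$ over $0$ is $\{x=0\}$, which has codimension $2$. The bundle $\mathcal O(-2)$ on $T_0\setminus\{0\}$ extends to an ample line bundle on $T'$. The variety $T'$ is smooth outside $\Sigma:=\{x=y=0\}$. Let $T^+\to T'$ be a resolution given by blowing up an ideal cosupported in $\Sigma$. Then some positive power of $\mathcal O(-1)$ extends to an ample line bundle on $T^+$.

Let $l'$ be a line in $\{x=z=0\}\cong\mathbb P^{a-1}$. It avoids $\Sigma$. Near $l'$ the extension of $\mathcal O(-1)$ is unique, and it has degree $1$ on $l'$ because the $y_i$ are sections of it. Hence $U^+:=U\times_{T_0}T^+$ has the required properties. ∎

**Proposition 2.3.** *Let $S$ be an integral noetherian scheme whose function field $K$ has characteristic $0$. Let $W\to S$ be smooth and projective with geometrically connected fibers of positive dimension, and let $A_1,\dots,A_\rho$ be relatively very ample line bundles on $W$.*

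*After replacing $S$ by a dense open subscheme, there is a smooth proper $S$-scheme $Y$ containing $W$ as a closed subscheme, and a closed subscheme $F\subset Y$ disjoint from $W$, such that every geometric fiber has the following properties (we omit the index $\bar s$).*

- (a) *$Y$ is a rational variety and $Y\setminus F$ is quasi-projective.*
- (b) *There is a morphism $\psi$ from $Y$ to a projective scheme which is quasi-finite outside $W\cup F$.*
- (c) *The conormal bundle of $W$ in $Y$ is a quotient of a direct sum of copies of the $A_i$.*
- (d) *If $c\in\mathbb Q^\rho$ and $|c|<0$, then $A(c)$ is the restriction to $W$ of a class in $\operatorname{Pic}(Y)_{\mathbb Q}$ that is ample on $F$.*
- (e) *There is an integral curve $l'\subseteq F$ such that for every line bundle $\mathcal L$ on $Y$ there is a $c\in\mathbb Z^\rho$ with $\mathcal L|_W=A(c)$ and $\mathcal L\cdot l'=-|c|$.*

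*Proof.* We first work over $K$. Gluing $P\setminus l$ and $U^+$ along $U\setminus\{p\}$ gives a smooth variety that is proper over $P_0$. By resolution of singularities, $P_0$ is open in a projective variety $\bar P_0$ that is smooth outside $\{p,\varphi(W)\}$. Adding the boundary of $\bar P_0$, we obtain a smooth complete variety $Y$ and a morphism $\psi\colon Y\to\bar P_0$. The only positive-dimensional fibers of $\psi$ are $W$ and $F$.

As $Y$ is smooth, line bundles on open subschemes extend to $Y$. Hence Lemma 2.2 gives line bundles $\mathcal A$, $\mathcal N_i$, $\mathcal M$ on $Y$ with the following properties.

- Their restrictions to $P\setminus l$ are $A_1$, $A_i\otimes A_1^{-1}$, and $A_1^{-m}$.
- One has $\mathcal A\cdot l'=-1$, the $\mathcal N_i$ are trivial on $F$, and $\mathcal M$ is ample on $F$.

By (A.2), $\mathcal A$ is relatively ample over $\bar P_0\setminus\{p\}$. Hence $Y\setminus F$ is quasi-projective. Moreover the complement of $P\setminus l$ in $Y$ has codimension $\geq 2$ in a neighborhood of $l'$.

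These finitely many schemes, morphisms and bundles extend over a dense open subscheme of $S$. We may assume that $P$ is a torsor under a vector bundle over $\Pi_S$, and that all properties just listed, as well as Lemma 2.1 (2), hold in every geometric fiber ([EGA, IV, §§8, 9]).

Now consider a geometric fiber. Assertions (a), (b), and (c) are clear. For (d) take the class
$$\sum_i c_i\,\mathcal N_i-\frac{|c|}{m}\,\mathcal M .$$
For (e) note that $\operatorname{Pic}(P\setminus l)=\operatorname{Pic}(P)=\operatorname{Pic}(\Pi)$. Hence $\mathcal L$ restricts to $A(c)$ on $P\setminus l$ for some $c\in\mathbb Z^\rho$. Thus $\mathcal L$ differs from $\sum c_i\mathcal N_i+|c|\,\mathcal A$ by a divisor supported outside $P\setminus l$. Such a divisor does not meet $l'$, and therefore $\mathcal L\cdot l'=-|c|$. ∎

## 3. Criteria in terms of effective classes

In this section $Y\supset W\sqcup F$ is a geometric fiber as in Proposition 2.3, in characteristic $\neq2$.

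**Proposition 3.1.** *Suppose that $H(Y)$ is a scheme, and let $x\in W$ be a closed point. Then there is an effective divisor on $W$, of class $A(c)$ with $|c|\leq0$, whose complement is an affine neighborhood of $x$.*

*Proof.* Apply Lemma 1.2 to $x$ and a point $y\in l'$. As $B'$ does not contain $l'$, one has $B\cdot l'=B'\cdot l'\geq0$. By Proposition 2.3 (e), the divisor $B|_W$ has the required properties. ∎

**Proposition 3.2.** *Let $\Gamma\subset W$ be a smooth divisor satisfying the following conditions.*

1. *$(A_i+\Gamma)|_\Gamma$ is nef for all $i$.*
2. *There is a $c\in\mathbb Q^\rho$ with $|c|<0$ such that $A(c)-\Gamma$ is ample on $W$.*

*Then the blow-up $\tilde Y$ of $Y$ along $\Gamma$ is projective. In particular $Y\setminus\Gamma$ is quasi-projective.*

*Proof.* Let $E\subset\tilde Y$ be the exceptional divisor, and let $\tilde W\cong W$ be the strict transform of $W$. By Proposition 2.3 (d) we can extend $A(c)$ to a class $\mathcal L$ that is ample on $F$. All positive-dimensional components of fibers of the composition of $\tilde Y\to Y$ with $\psi$ lie in $F\cup\tilde W\cup E$. By (A.2) it therefore suffices to show that $\mathcal L-E$ is ample on $F$, on $\tilde W$, and on $E$.

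This is clear for $F$, and for $\tilde W$ it is condition (2). Consider the exact sequence
$$0\to N^\vee_{W/Y}(\Gamma)|_\Gamma\to N^\vee_{\Gamma/Y}(\Gamma)\to\mathcal O_\Gamma\to0,$$
where the twist is by $\mathcal O_W(\Gamma)$. The left term is nef by condition (1) and Proposition 2.3 (c). Hence the middle term is nef. Its projective bundle of quotients is $E$, with tautological class $-E|_E+\Gamma|_\Gamma$. Therefore
$$(\mathcal L-E)|_E=\bigl(-E|_E+\Gamma|_\Gamma\bigr)+\bigl(A(c)-\Gamma\bigr)|_\Gamma$$
is ample by (A.3). ∎

## 4. Roots along an axis

Let $I$ be the lattice with orthogonal basis $h,e_1,\dots,e_{10}$, where $h^2=1$ and $e_i^2=-1$. Set $d:=3h-\sum e_i$, so that $d^2=-1$. Then $\Lambda:=d^\perp$ is the lattice $E_{10}$, of signature $(1,9)$. We denote the orthogonal projection $I_{\mathbb Q}\to\Lambda_{\mathbb Q}$ by $L\mapsto\bar L$. Let
$$\mathcal C:=\{\,v\in\Lambda_{\mathbb R}\;;\;v^2>0,\ v\cdot h>0\,\}.$$
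This cone contains $\bar h=h+3d$.

A *root* is an element $\alpha\in\Lambda$ with $\alpha^2=-2$. The hyperplanes $\alpha^\perp$ are locally finite in $\mathcal C$. Every closed chamber in $\mathcal C$ meets every orbit of the group generated by the corresponding reflections in exactly one point.

Fix an element $w$ of this group with a real eigenvalue $\lambda>1$, for instance a Coxeter element ([Mc]). Let $\delta,\delta'\in\overline{\mathcal C}$ be eigenvectors for $\lambda$ and $\lambda^{-1}$, normalized by $\delta\cdot\delta'=1$. They are isotropic. Their orthogonal complement $N$ in $\Lambda_{\mathbb R}$ is negative definite and stable under $w$. Every $v\in\Lambda_{\mathbb R}$ can be written as
$$v=(v\cdot\delta')\,\delta+(v\cdot\delta)\,\delta'+v_N,\qquad v_N\in N. \tag{4.1}$$

**Definition 4.1.** A root $\alpha$ is called *crossing* if $\alpha\cdot\delta<0<\alpha\cdot\delta'$.

**Lemma 4.2.**

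1. *The crossing roots form a non-empty finite union of $w$-orbits.*
2. *If $\alpha$ is crossing, then $w^n\alpha\cdot h\to\pm\infty$ for $n\to\pm\infty$.*
3. *The set $R$ of non-crossing roots $\alpha$ with $\alpha\cdot h>0>\alpha\cdot\delta$ is finite.*

*Proof.* The points $o:=\delta+\delta'$ and $wo$ of $\mathcal C$ are distinct and lie in the same orbit. Hence they lie in no common closed chamber, and there is a root $\alpha$ with $\alpha\cdot o>0>\alpha\cdot wo$. As $wo=\lambda\delta+\lambda^{-1}\delta'$, this root is crossing.

The set of crossing roots is stable under $w$. For a crossing root the equation
$$-2=2(\alpha\cdot\delta)(\alpha\cdot\delta')+\alpha_N^2$$
shows that $|(\alpha\cdot\delta)(\alpha\cdot\delta')|\leq1$ and $|\alpha_N^2|\leq2$. After applying a power of $w$ we have $1\leq\alpha\cdot\delta'<\lambda$, and then $\alpha$ lies in a bounded set. This shows (1).

Assertion (2) follows from (4.1), because $\delta\cdot h$ and $\delta'\cdot h$ are positive and $w^n\alpha_N$ is bounded.

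For $\alpha\in R$ the hyperplane $\alpha^\perp$ meets the compact segment from $\bar h$ to $o$. This shows (3). ∎

The next lemma replaces the irrational condition $v\cdot\delta<0$ by a condition defined over $\mathbb Q$.

**Lemma 4.3.** *There is a $\mathbb Q$-linear map $v\mapsto q_v$ from $\Lambda_{\mathbb Q}$ to the space of quadratic forms on $\mathbb Q^{10}$ with the following properties.*

1. *If $q_v$ is positive definite, then $v\cdot\delta<0$.*
2. *If $\alpha$ is a crossing root, then $q_\alpha$ is positive definite.*

*Proof.* Let $\xi_0$ be the endomorphism of $\Lambda_{\mathbb R}$ with $\xi_0\delta=\delta$, $\xi_0\delta'=-\delta'$, and $\xi_0|_N=0$. It lies in $\mathbb R[w]$, because the eigenvalues of $w$ on $N$ have absolute value $1$. By (4.1) it sends every crossing root into $\mathcal C$.

Choose $\xi\in\mathbb Q[w]$ so close to $\xi_0$ that its eigenvalue on $\delta'$ is negative, and that it sends a representative of each of the finitely many orbits of crossing roots into $\mathcal C$. As $\xi$ commutes with $w$, it sends all crossing roots into $\mathcal C$. Conversely, if $\xi v\in\mathcal C$, then $\xi v\cdot\delta>0$, and (4.1) shows that $v\cdot\delta<0$.

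Now identify $\Lambda_{\mathbb Q}$ with $\mathbb Q^{10}$ and set
$$q_v(z):=2(\xi v\cdot z)(\bar h\cdot z)-(\xi v\cdot\bar h)\,z^2 .$$
Choose real coordinates $z=(z_0,z')$ in which $z^2=z_0^2-\|z'\|^2$ and $\bar h$ is a positive multiple of $(1,0)$. If $\xi v=(x_0,x')$, then $q_v$ is a positive multiple of
$$x_0\bigl(z_0^2+\|z'\|^2\bigr)-2z_0\langle x',z'\rangle .$$
This form is positive definite if and only if $x_0>\|x'\|$, that is, if and only if $\xi v\in\mathcal C$. ∎

By Lemma 4.2 we can fix a crossing root $\alpha_0$ with $\alpha_0\cdot h<0$. By local finiteness we can also fix an element
$$u=u_0h-\sum u_ie_i\in\Lambda\cap\mathcal C$$
such that $\pm\alpha_0$ are the only roots orthogonal to $u$. Set $n_i:=u_0-3u_i$. An element $v=m_0h-\sum m_ie_i$ of $\Lambda$ satisfies $3m_0=\sum m_i$, and hence
$$\sum_{i=1}^{10} m_in_i=3\,(v\cdot u). \tag{4.2}$$
None of the roots $e_i-e_j$, and no element of $R$, is equal to $\pm\alpha_0$. Therefore the integers
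$$n_i-n_j\quad(i\neq j),\qquad 3\,(\alpha\cdot u)\quad(\alpha\in R) \tag{4.3}$$
are non-zero.

## 5. Nefness on anticanonical surfaces

Let $k$ be an algebraically closed field. Let $G$ be the smooth locus of a Weierstrass cubic in $\mathbb P^2_k$, and let $t\in G(k)$ be a point that is not annihilated by any of the integers (4.3). Let $Z$ be the blow-up of $\mathbb P^2$ in the ten distinct points $n_it$.

We identify $\operatorname{Pic}(Z)$ with $I$ in the usual way. The strict transform $D$ of the cubic is an integral anticanonical curve of class $d$. One has $\operatorname{Pic}^0(D)\cong G(k)$, and the origin is a flex. Hence (4.2) shows that for $v\in\Lambda$
$$\mathcal O_Z(v)|_D\cong\mathcal O_D\iff 3\,(v\cdot u)\,t=0. \tag{5.1}$$
A smooth rational curve $C\subset Z$ with $C^2=-2$ is called a *$(-2)$-curve*. Its class is a root with $C\cdot h>0$. It is disjoint from $D$, so that $3(C\cdot u)t=0$.

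The following lemma is standard in the theory of anticanonical surfaces (compare [Lo], [Ha]). We include the proof.

**Lemma 5.1.**

1. *If $\delta$ is not nef on $Z$, then $C\cdot\delta<0$ for some $(-2)$-curve $C$.*
2. *Let $\alpha$ be a root with $\alpha\cdot h>0$ and $\mathcal O_Z(\alpha)|_D\cong\mathcal O_D$. Then $\alpha$ is effective.*

*Proof.* (1) Let $C$ be an integral curve with $C\cdot\delta<0$. Then $C\neq D$, because $D\cdot\delta=0$. By the Hodge index theorem, an effective class of non-negative square has non-negative intersection with $\delta$. Hence $C^2<0$.

As $K_Z\cdot C\leq0$, adjunction shows that either $C$ is a $(-2)$-curve, or $C^2=-1$ and $C\cdot D=1$. In the second case $(C+D)^2=0$. Then $C\cdot\delta=(C+D)\cdot\delta\geq0$, a contradiction.

(2) Suppose that $\alpha$ is not effective. Then $h^0(\alpha-D)=0$. Moreover $h^2(\alpha-D)=h^0(-\alpha)=0$, and $\chi(\alpha-D)=0$ by Riemann–Roch. Thus $h^1(\alpha-D)=0$. Hence a non-zero section of $\mathcal O_Z(\alpha)|_D$ lifts to $Z$, a contradiction. ∎

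**Proposition 5.2.**

1. *If $t$ has infinite order, then $\delta$ is nef on $Z$.*
2. *If $t$ has finite order, then $Z$ contains a $(-2)$-curve whose class is a crossing root.*

*Proof.* (1) A $(-2)$-curve $C$ satisfies $C\cdot u=0$ and $C\cdot h>0$. Hence its class is $-\alpha_0$, and $C\cdot\delta>0$. We conclude by Lemma 5.1 (1).

(2) Let $M$ be the order of $t$. There are arbitrarily large $n$ such that $w^n$ acts trivially on $\Lambda/M\Lambda$. For these $n$ one has
$$w^n\alpha_0\cdot u\equiv\alpha_0\cdot u=0\pmod M .$$
If $n$ is large, then $w^n\alpha_0\cdot h>0$ by Lemma 4.2 (2). By (5.1) and Lemma 5.1 (2), the class $w^n\alpha_0$ is then effective. It has negative intersection with $\delta$, so $\delta$ is not nef.

By Lemma 5.1 (1) there is a $(-2)$-curve $C$ with $C\cdot\delta<0$. As $3(C\cdot u)t=0$, the hypothesis on $t$ shows that the class of $C$ is not in $R$. Hence it is crossing. ∎

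## 6. Non-constructibility of the scheme locus

**Theorem 6.1.** *Let $S$ be an integral noetherian scheme whose function field has characteristic $0$. Let $G$ be the smooth locus of a Weierstrass cubic over $S$, and let $t\in G(S)$ be of infinite order. After replacing $S$ by a dense open subscheme, there is a smooth proper $S$-scheme $Y$ with rational geometric fibers such that, for $X:=H(Y)$ and every $s\in S$, the following assertions are equivalent.*

- (i) *The point $t(s)$ has finite order.*
- (ii) *The fiber $X_s$ is a scheme.*
- (iii) *Any two points of $Y_{\bar s}$ have a common affine neighborhood.*
- (iv) *The geometric fiber $X_{\bar s}$ is a scheme.*

*Proof.* *Step 1: Construction of $Y$.* Shrinking $S$, we may assume that $2$ is invertible, that the cubic lies in $\mathbb P^2_S$, and that $t$ is nowhere annihilated by one of the finitely many integers (4.3). Let $Z$ be the blow-up of $\mathbb P^2_S$ along the sections $n_it$. Let $z_0$ be the section of $Z$ given by the origin of the strict transform $D$ of the cubic.

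Let $J$ be the tenth power of the elliptic curve $y^2=x^3-x$ over $S$. By (A.4), every rational quadratic form $q$ in ten variables defines a class $M(q)\in\operatorname{Pic}(J)_{\mathbb Q}$. Fix a positive definite form $q^+$.

Let $W$ be the blow-up of $Z\times_SJ$ along the section $(z_0,0)$, and let $\Gamma_0$ be the exceptional divisor. For $(L,a,b)\in I_{\mathbb Q}\oplus\mathbb Q^2$ define
$$[L,a,b]:=L\boxtimes M(q_{\bar L}+a\,q^+)-b\,\Gamma_0\in\operatorname{Pic}(W)_{\mathbb Q},$$
where $q_{\bar L}$ is given by Lemma 4.3. This class depends linearly on $(L,a,b)$.

On the generic fiber the class $[L,a,b]$ is ample if $L$ is ample, $a$ is large, and $b>0$ is small. Hence the ample triples with $a+b>0$ form a non-empty open cone. In this cone choose a basis $(L_i,a_i,b_i)_{1\leq i\leq13}$ such that $a_i+b_i$ does not depend on $i$.

After multiplying the basis by a positive integer and shrinking $S$, we may assume that $L_i\in2I$ and that $[L_i,a_i,b_i]$ is the class of a relatively very ample line bundle $A_i$. If $c\in\mathbb Q^{13}$ is the coordinate vector of $(L,a,b)$, then
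$$A(c)=[L,a,b],\qquad\text{and $|c|$ has the same sign as $a+b$.} \tag{6.1}$$
Let $Y$ be the scheme attached to $W$ and the $A_i$ by Proposition 2.3. From now on we work in the geometric fiber over a point $s\in S$.

*Step 2: (iv) implies (i).* Choose a closed point $x\in\Gamma_0$. By Proposition 3.1 and (6.1) there is an effective divisor $B$ on $W$, of class $[L,a,b]$ with $a+b\leq0$, whose complement is an affine neighborhood of $x$. A line in $\Gamma_0$ through $x$ meets $B$ and is not contained in $B$. Hence $b>0$, and therefore $a<0$.

Push $B$ forward to $Z\times J$ and restrict it to general fibers of the two projections. We see that $L$ is effective on $Z$ and that $M(q_{\bar L}+aq^+)$ is effective on $J$, as rational classes. By (A.4) the form $q_{\bar L}+aq^+$ is positive semidefinite. As $a<0$, the form $q_{\bar L}$ is positive definite.

Lemma 4.3 (1) now gives $L\cdot\delta=\bar L\cdot\delta<0$. Thus $\delta$ is not nef, and $t(s)$ has finite order by Proposition 5.2 (1).

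*Step 3: (i) implies (ii) and (iii).* By Proposition 5.2 (2) there is a $(-2)$-curve $C\subset Z$ whose class is crossing. It is disjoint from $D$ and hence avoids $z_0$. Therefore $\Gamma_1:=C\times J$ is a smooth divisor on $W$ that is disjoint from $\Gamma_0$. We check the hypotheses of Proposition 3.2 for $\Gamma_0$ and for $\Gamma_1$.

The divisor $\Gamma_0$ is a projective space with normal bundle $\mathcal O(-1)$ in $W$. Hence $(A_i+\Gamma_0)|_{\Gamma_0}$ is nef. For small rational $\varepsilon>0$, the class
$$[0,0,-1]+\varepsilon A_1=\Gamma_0+\varepsilon A_1$$
is of the form $A(c)$ with $|c|<0$, and $A(c)-\Gamma_0$ is ample.

The number $L_i\cdot C$ is positive and even. Hence $(A_i+\Gamma_1)|_{\Gamma_1}$ is the external sum of a class of degree $L_i\cdot C-2\geq0$ on $C$ and an ample class on $J$. In particular it is nef.

Let $H$ be an ample class on $Z$. The form $q_C$ is positive definite by Lemma 4.3 (2). Hence we can fix a rational $\varepsilon>0$ such that $q:=q_C+\varepsilon q_{\bar H}$ is positive definite. For rational $\eta>0$ write $[\,C+\varepsilon H,\,-2\eta,\,\eta\,]=A(c)$. Then $|c|<0$ by (6.1), and
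$$A(c)-\Gamma_1=\varepsilon H\boxtimes M(q-2\eta\,q^+)-\eta\,\Gamma_0$$
is ample on $W$ if $\eta$ is sufficiently small.

Thus the complements in $Y_{\bar s}$ of the three pairwise disjoint closed subsets $F$, $\Gamma_0$, $\Gamma_1$ are quasi-projective. The curve $C$ is defined over $\kappa(s)$, because it is the only effective divisor in the class of a line bundle on $Z_s$. Quasi-projectivity descends along field extensions ([EGA, IV, 9.1.5]). Hence Lemma 1.1 applies to $Y_s$ and to $Y_{\bar s}$, and gives (ii) and (iii).

*Step 4.* Clearly (ii) implies (iv). If (iii) holds, then $X_{\bar s}$ is covered by the schemes $H(U)$ with $U\subseteq Y_{\bar s}$ open affine. Hence (iii) implies (iv). ∎

**Corollary 6.2.** *Over each of the following bases there is a smooth proper algebraic space with rational geometric fibers and with the indicated scheme locus.*

1. *Over a dense open subscheme of $\mathbb G_{m,\mathbb C}$: the roots of unity.*
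2. *Over $\operatorname{Spec}\mathbb Z[1/n]$, for some $n\geq1$: the closed points.*
3. *Over a dense open subscheme of $\mathbb G_{m,\mathbb F_p}$, for every sufficiently large prime $p$: the closed points.*

*In each case the scheme locus is neither open nor constructible.*

*Proof.* The groups $\mathbb G_m$ and $\mathbb G_a$ are the smooth loci of the cubics $y^2+xy=x^3$ and $y^2=x^3$. For (1) and (3) apply Theorem 6.1 to the tautological section of $\mathbb G_m$ over $S=\mathbb G_{m,\mathbb Z}$, and change the base. For (2) apply it to the section $1$ of $\mathbb G_a$ over $S=\operatorname{Spec}\mathbb Z$.

In all three cases the scheme locus is dense in an irreducible noetherian scheme and does not contain the generic point. Hence it is not constructible. ∎

## Appendix A. Reminder on quotients and ampleness

**(A.1)** Let $S$ be a noetherian scheme on which $2$ is invertible, and let $Y'$ be a separated $S$-scheme of finite type with an involution. The quotient exists as a separated algebraic space of finite type over $S$. The quotient morphism is finite and surjective, and étale locally on the quotient it is given by a ring of invariants ([Kn], [Ry]). The quotient is a scheme if every orbit lies in an open affine subscheme.

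As $2$ is invertible, the invariants form a direct summand. Hence the quotient commutes with base change, and it is flat over $S$ if $Y'$ is. If $Y'$ is smooth and the fixed locus is a smooth relative divisor, then the involution acts as a reflection at its fixed points, and the quotient is smooth.

**(A.2)** A line bundle on a proper scheme over a field is ample if it is ample on every reduced irreducible component. For a proper morphism of noetherian schemes, a line bundle that is ample on every fiber is relatively ample ([EGA, III, 4.7.1]). If in addition the target is projective (resp. quasi-projective) over a field, then so is the source.

**(A.3)** A vector bundle $\mathcal E$ on a projective scheme is nef if every quotient line bundle of its pullback to a smooth projective curve has non-negative degree. Quotients and extensions of nef bundles are nef.

If $\mathcal E$ is nef and $H$ is an ample rational class, then $\mathcal O(1)+H$ is ample on the projective bundle of quotients of $\mathcal E$. Indeed, for small $\varepsilon>0$ it is the sum of the ample class $\varepsilon\mathcal O(1)+H$ and the nef class $(1-\varepsilon)\mathcal O(1)$.

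**(A.4)** Let $J$ be the $r$-th power of an elliptic curve over a base scheme. The forms $z_i^2$ and $(z_i+z_j)^2$ for $i<j$ are a basis of the space of rational quadratic forms in $r$ variables. We send them to the pullbacks of the zero section along the homomorphisms $z_i$ and $z_i+z_j$. This defines a linear map $q\mapsto M(q)\in\operatorname{Pic}(J)_{\mathbb Q}$.

On a geometric fiber, $M(q)$ is ample if and only if $q$ is positive definite ([Mu, §21]). Effective classes on an abelian variety are nef. Hence $q$ is positive semidefinite if $M(q)$ is effective.
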